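# Anticanonical Divisors: A Lefschetz Theorem without Positivity

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $X$ be a complex projective manifold of dimension $n\ge 3$, and let $D$ be a smooth member of $|-K_X|$. By adjunction, $D$ has trivial canonical bundle. When $X$ is Fano, the Lefschetz hyperplane theorem shows that $D$ is simply connected. In many situations, however, $D$ has no positivity. This happens for components of degenerations of Calabi–Yau manifolds, and for compactifications of asymptotically cylindrical Calabi–Yau manifolds.

If $X$ is only rationally connected, one still has $h^{p,0}(D)=0$ for $0<p<n-1$. These vanishings do not even force $\pi_1(D)$ to be finite, as the threefolds of [15] show. Haskins, Hein and Nordström met this problem in [8]. They proved the same vanishings when $\mathbf S^1\times D$ is the cross-section of a simply connected irreducible asymptotically cylindrical Calabi–Yau manifold. They left open whether $D$ must then have holonomy $SU(n-1)$, pointing out in [8, Remark 1.3] that $D=(K3\times K3)/(\mathbf Z/2\mathbf Z)$ is not excluded. We settle this question by proving:

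*A smooth anticanonical divisor in a rationally connected manifold of dimension at least three is simply connected.*

More generally, $\pi_1(D)\to\pi_1(X)$ is an isomorphism whenever the fibres of the maximal rationally connected fibration of $X$ have dimension at least three. This bound is sharp.

The closest earlier work is that of Kollár and Xu [12]. They use the minimal model program to make the boundary of a log Calabi–Yau pair positive, and then apply a Lefschetz theorem. We borrow this idea. Their theorem controls the fundamental group of the dual complex of the boundary, which in our case is a point. A smooth boundary can in general be made ample only on the fibres of a Mori fibre space, and the main work is in the cases where these fibres are curves or surfaces.

In §1 we pass to a Mori fibre space $X'\to S$, keeping the complement of the divisor smooth. In §2 we prove a relative Lefschetz theorem, which suffices when the fibres have dimension at least three.

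When the fibres are surfaces, the divisor is an elliptic fibration over $S$. In §3 we show that its étale covers come from covers of $S$ which are unramified in codimension one. Such covers could still be produced by multiple fibres in codimension two or more, which for threefolds are the isolated multiple fibres of [5].

When the fibres are curves, the divisor is birationally a double cover of $S$. In §4 we reach the same conclusion about its étale covers, by running a second minimal model program on $S$.

In §5 we show that all these covers extend to étale covers of $X'$, which proves the main result, Theorem 5.2. In §6 we apply it to asymptotically cylindrical manifolds and to the complement $X-D$, and treat Calabi–Yau double covers.

We use the following notation:

- $\pi_1$: the topological fundamental group. All varieties are over $\mathbf C$.
- $\mathbf C(Y)$: the function field of a variety $Y$.
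- $r(Y)$: the dimension of the general fibre of the maximal rationally connected fibration of a smooth projective model of $Y$. Thus $r(Y)\ge1$ if and only if $Y$ is uniruled.
- *Birational contraction*: a birational map whose inverse contracts no divisor.

Our terminology for singularities of pairs is that of [11].

## §1. Mori Fibre Spaces.

We shall use the following theorem of Takayama [16].

**Theorem 1.1.** *Let $Y$ be a projective klt variety.*

*a) A resolution $Y_1\to Y$ induces an isomorphism on $\pi_1$.*

*b) Let $f:Y\to S$ be a surjective morphism with connected fibres onto a normal projective variety. If $-K_Y$ is $f$-ample, then $f$ induces an isomorphism on $\pi_1$.*

Let $Y$ and $Y'$ be birational projective klt varieties, with a common smooth open subset $W$. By a), the surjections $\pi_1(W)\to\pi_1(Y)$ and $\pi_1(W)\to\pi_1(Y')$ have the same kernel. In particular, the normalization of $Y$ in a finite extension of $\mathbf C(Y)$ is étale over $Y$ if and only if the same holds for $Y'$.

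**Definition 1.2.** A *$K$-trivial variety* is a normal projective variety $Z$ with canonical singularities and $K_Z\sim0$. An *anticanonical pair* $(X,D)$ consists of a normal $\mathbf Q$-factorial projective variety $X$ and a reduced divisor $D\neq0$, such that $K_X+D\sim0$, the pair $(X,D)$ is plt, and $X-D$ is smooth.

A projective manifold with a smooth non-zero anticanonical divisor is an anticanonical pair.

For any anticanonical pair, $X$ is klt and $D$ is normal [11, 5.51], so the components of $D$ are disjoint. By adjunction [10, §4.1], the pair $(D,\mathrm{Diff}_D)$ is klt. As $K_X+D$ is Cartier, the different is integral, hence zero. So each component of $D$ is $K$-trivial. A $K$-trivial variety is not uniruled, since its resolutions carry a non-zero canonical form.

**Lemma 1.3.** *Let $Z$ be $K$-trivial, and let $Z\dashrightarrow Z'$ be a birational contraction to a normal projective variety. Then $Z'$ is $K$-trivial.*

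Proof: Let $\omega$ be a generator of $\omega_Z$. It has order zero along every prime divisor of $Z$, hence along every prime divisor of $Z'$. So $K_{Z'}\sim 0$. The discrepancy of a divisorial valuation, over either variety, is the order of $\omega$ along it, and this is non-negative. $\bullet$

**Proposition 1.4.** *Let $Y$ be a $\mathbf Q$-factorial projective klt variety, and let $B\ne0$ be an effective $\mathbf Q$-divisor with $K_Y+B\sim_{\mathbf Q}0$. There is a sequence $\phi:Y\dashrightarrow Y'$ of $K$-negative divisorial contractions and flips ending with a Mori fibre space $f:Y'\to S$. Here $Y'$ is $\mathbf Q$-factorial and klt, $S$ is $\mathbf Q$-factorial, and $B'=\phi_*B$ is $f$-ample. Moreover:*

*a) $\phi^{-1}$ restricts to an open immersion $Y'-\operatorname{Supp}B'\to Y-\operatorname{Supp}B$;*

*b) the pairs $(Y,B)$ and $(Y',B')$ have the same discrepancies;*

*c) a prime divisor of $Y'$ which does not dominate $S$ is the full preimage of a prime divisor of $S$;*

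*d) $r(S)=r(Y)-(\dim Y-\dim S)$.*

Proof: Since $K_Y$ is not pseudo-effective, the sequence exists by [3, Cor. 1.3.3]. For $\mathbf Q$-factoriality see [11, 3.36 and 3.37]. At each step the transform of $B$ is $\mathbf Q$-linearly equivalent to $-K$, so it is positive on the contracted ray.

It is enough to prove a) for one step. Suppose $c:Y\to Y_1$ contracts a divisor $E$, and put $B_1=c_*B$. Then $c^*B_1=B+aE$. We have $a>0$, because $B$ is positive and $E$ is negative on the ray. Hence $c^{-1}(\operatorname{Supp}B_1)=\operatorname{Supp}B\cup E$, which gives a).

For a flip, the transform of $B$ is negative on every flipped curve. Its support therefore contains the flipped locus, and the inverse of the flip is an open immersion outside that locus.

For b), pull back $K_Y+B$ and $K_{Y'}+B'$ to a common resolution. The difference is numerically trivial and exceptional over $Y'$, so it vanishes by the negativity lemma.

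A divisor as in c) has degree zero on the curves in a general fibre. Since $\rho(Y'/S)=1$, a multiple of it is the pull-back of a Cartier divisor on $S$, by the contraction theorem. This proves c).

Finally, the general fibre of $f$ is rationally connected [17], so d) follows from [7]. $\bullet$

**Corollary 1.5.** *Apply Proposition 1.4 to an anticanonical pair $(X,D)$. The resulting pair $(X',D')$ is an anticanonical pair, and $\phi$ is an isomorphism at the generic point of each component of $D$.*

Proof: By induction we may consider a single step. If its exceptional divisor $E$ were a component of $D$, the contracted curves would miss the other components. For such a curve $C$ we would get $D\cdot C=E\cdot C<0$, which is impossible. So no component of $D$ is contracted. The new pair is plt by b), and the complement of its boundary is smooth by a). $\bullet$

We call $(X',D')$, together with $f:X'\to S$, a *Mori model* of $(X,D)$. Suppose $D$ is irreducible, and choose a common smooth open subset $W$ of $X$ and $X'$ with $W\cap D$ smooth and non-empty. Theorem 1.1, applied to $W$ and to $W\cap D$, identifies the two homomorphisms
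$$\pi_1(D)\to\pi_1(X)\qquad\text{and}\qquad\pi_1(D')\to\pi_1(X').\tag{1}$$

## §2. A Relative Lefschetz Theorem.

We need the classical theorem in the following form [14, §7]. If $V$ is a projective algebraic set and $H$ is a hyperplane section such that $V-H$ is smooth of pure dimension $m$, then the pair $(V,H)$ is $(m-1)$-connected. No hypothesis is made on the singularities along $H$.

**Proposition 2.1.** *Let $f:Y\to S$ be a morphism of projective algebraic sets, and let $D\subseteq Y$ be the zero set of a section of an $f$-ample line bundle $\mathcal L$. Suppose that $Y-D$ is empty, or is smooth of pure dimension $m\ge\dim S+d$. Then $(Y,D)$ is $(d-1)$-connected.*

Proof: We use induction on $\dim S$. Let $A$ be a general hyperplane section of $S$, which is empty if $\dim S=0$, and put $Y_A=f^{-1}(A)$.

For large $k$ the bundle $\mathcal L\otimes f^*\mathcal O_S(k)$ is ample. So $D\cup Y_A$ is the support of a hyperplane section of $Y$, and $(Y,D\cup Y_A)$ is $(d-1)$-connected.

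By Bertini's theorem, $Y_A-D$ is empty or smooth of pure dimension $m-1$. By induction, $(Y_A,D\cap Y_A)$ is $(d-1)$-connected. All these sets can be triangulated compatibly. So, up to homotopy relative to $D\cap Y_A$, the space $Y_A$ is obtained from $D\cap Y_A$ by attaching cells of dimension at least $d$. Hence $(D\cup Y_A,D)$ is $(d-1)$-connected, and the result follows. $\bullet$

**Corollary 2.2.** *Let $(X',D')$, $f:X'\to S$ be a Mori model of an anticanonical pair $(X,D)$, and put $d=\dim X-\dim S$.*

*a) If $d\ge2$, then $D'$ is irreducible and $\pi_1(D')\to\pi_1(X')$ is surjective.*

*b) If $d\ge3$, this homomorphism is an isomorphism.*

*c) If $d=1$, every component of $D'$ dominates $S$, and $D'\to S$ has total degree two.*

*In particular, $D$ has at most two components.*

Proof: Parts a) and b) follow from Proposition 2.1 and the normality of $D'$.

If $d=1$, the general fibre of $f$ is $\mathbf P^1$, and $D'$ has degree two on it. By Proposition 1.4 c), a component of $D'$ which does not dominate $S$ would meet one which does. But the components are disjoint. $\bullet$

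## §3. Elliptic Fibrations.

In this section $Z$ is a $K$-trivial variety and $g:Z\to T$ is an *elliptic fibration*. By this we mean a surjective morphism onto a normal projective variety of positive dimension, whose general fibre $E$ is a smooth connected curve of genus one. We do not assume that there is a section.

The second half of the next proof recovers a classical fact about elliptic surfaces; see [6, Ch. II].

**Proposition 3.1.** *If $T$ is uniruled, then every finite étale cover of $Z$ is trivial over $E$.*

Proof: Choose resolutions $Z_1\to Z$ and $T_1\to T$ such that $g$ lifts to a morphism $g_1:Z_1\to T_1$ with the same general fibre. Let $H$ be a component of the space of non-constant free morphisms $\mathbf P^1\to T_1$. It is smooth, and so is the evaluation map $\mathbf P^1\times H\to T_1$ [9, II.3]. Thus $Z_1\times_{T_1}(\mathbf P^1\times H)$ is smooth.

By generic smoothness, its fibre over a general $u\in H$ is a smooth elliptic surface
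$$q:\Sigma=Z_1\times_{T_1,u}\mathbf P^1\longrightarrow\mathbf P^1.$$
The sheaf $\omega_{\Sigma/\mathbf P^1}$ is the pull-back of $\omega_{Z_1}\otimes g_1^*\omega_{T_1}^{-1}$. A non-zero canonical form on $Z_1$ does not vanish identically on the image of $\Sigma$, which passes through a general point of $Z_1$. Hence the line bundle $q_*\omega_{\Sigma/\mathbf P^1}\otimes u^*\omega_{T_1}$ has a non-zero section. Therefore
$$\chi(\mathcal O_\Sigma)=-\deg R^1q_*\mathcal O_\Sigma=\deg q_*\omega_{\Sigma/\mathbf P^1}\ge-\deg u^*\omega_{T_1}>0.$$

Now let $\tilde\Sigma\to\Sigma$ be a connected finite étale cover, and consider the Stein factorization
$$\tilde\Sigma\xrightarrow{\ \tilde q\ }B\xrightarrow{\ b\ }\mathbf P^1.$$
Let $e=\deg b$, and let $k$ be the degree of a general fibre of $\tilde q$ over the corresponding fibre of $q$. The cover has degree $ek$, so $\chi(\mathcal O_{\tilde\Sigma})=ek\,\chi(\mathcal O_\Sigma)$.

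On the other hand, the map of line bundles
$$b^*R^1q_*\mathcal O_\Sigma\longrightarrow R^1\tilde q_*\mathcal O_{\tilde\Sigma}$$
is non-zero, since an isogeny induces an isomorphism on $H^1(\mathcal O)$. Comparing degrees gives $\chi(\mathcal O_{\tilde\Sigma})\le e\,\chi(\mathcal O_\Sigma)$. Thus $k=1$. A general fibre of $q$ is a general fibre of $g$, so we are done. $\bullet$

**Proposition 3.2.** *Suppose $T$ is uniruled, and let $\tilde Z\to Z$ be a connected finite étale Galois cover. Then*
$$\mathbf C(\tilde Z)=L\otimes_{\mathbf C(T)}\mathbf C(Z)$$
*for a finite Galois extension $L$ of $\mathbf C(T)$ which is unramified along every prime divisor of $T$.*

Proof: Let $\tilde Z\to\tilde T\to T$ be the Stein factorization, and put $L=\mathbf C(\tilde T)$. By Proposition 3.1, the Galois group acts simply transitively on the general fibre of $\tilde T\to T$. So $L$ is Galois over $\mathbf C(T)$ with the same group, and the displayed equality holds. In particular $\tilde Z=Z\times_T\tilde T$ over the open subset of $T$ where $\tilde T\to T$ is étale.

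Let $P\subset T$ be a prime divisor. Let $B\subseteq T$ be a general complete intersection curve, with $B=T$ if $\dim T=1$. It lies in the smooth locus of $T$, and meets $P$ transversally at a general point $b$ of $P$.

By Bertini's theorem [11, 5.17], $g^{-1}(B)$ is a normal surface with canonical singularities. By adjunction its canonical sheaf is pulled back from $B$. Its minimal resolution $\Sigma\to B$ is therefore a relatively minimal elliptic surface, with $\omega_\Sigma$ pulled back from $B$.

Let $m_iF_i$ be the multiple fibres of $\Sigma\to B$. By Kodaira's canonical bundle formula [1, V.12], the effective divisor $\sum(m_i-1)F_i$ is linearly equivalent to a pull-back from $B$. It is then itself a pull-back, so there are no multiple fibres.

A non-multiple Kodaira fibre has a component of multiplicity one. Thus $g$ has an analytic section over a small disc in $B$ centred at $b$. Pull back $\tilde Z\to Z$ by this section. We get an unramified cover of the disc, which agrees with $\tilde T\to T$ over the punctured disc. So the monodromy of $\tilde T\to T$ around $P$ is trivial. $\bullet$

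## §4. Double Covers.

Let $S$ be a normal $\mathbf Q$-factorial projective variety, and let $p:Z\to S$ be a finite morphism of degree two with $Z$ a $K$-trivial variety. Write $\Delta$ for the reduced branch divisor. Since $K_Z=p^*(K_S+\frac12\Delta)$, we have $K_S+\frac12\Delta\sim_{\mathbf Q}0$, and $S$ is klt by [11, 5.20].

Let $\tilde Z\to Z$ be a connected finite étale cover which is Galois over $S$. Put
$$\Gamma=\mathrm{Gal}(\tilde Z/S),\qquad G=\mathrm{Gal}(\tilde Z/Z).$$
The subgroup $G$ has index two and acts freely. So the stabilizer in $\Gamma$ of any point has order at most two.

Call a non-trivial element of $\Gamma$ a *reflection* if it fixes a prime divisor of $\tilde Z$ pointwise. Reflections are involutions lying outside $G$.

**Theorem 4.1.** *If $\Delta\ne0$ and $r(S)\ge2$, then $\Gamma$ contains exactly one reflection.*

Proof: There is at least one, since $\Delta\neq0$. Apply Proposition 1.4 to $(S,\frac12\Delta)$. We obtain a birational contraction $S\dashrightarrow S'$ and a Mori fibre space $h:S'\to T$, such that the transform $\Delta'$ of $\Delta$ is $h$-ample.

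Let $Z'$ and $\tilde Z'$ be the normalizations of $S'$ in $\mathbf C(Z)$ and $\mathbf C(\tilde Z)$. The branch divisor of $Z'\to S'$ is $\Delta'$. The map $Z\dashrightarrow Z'$ is a birational contraction, so $Z'$ is $K$-trivial by Lemma 1.3. By Theorem 1.1 the cover $\tilde Z'\to Z'$ is étale. Thus stabilizers of points of $\tilde Z'$ again have order at most two.

Let $M\subset\tilde Z'$ be the preimage of $\Delta'$. It has pure codimension one, and each of its irreducible components is fixed pointwise by a non-trivial element of $\Gamma$. Hence each $x\in M$ has stabilizer $\{1,s_x\}$ with $s_x\ne1$. The function $x\mapsto s_x$ is constant on irreducible components of $M$, and therefore on connected components. We make two claims.

*Every reflection is of the form $s_x$.* Let $s$ fix pointwise a prime divisor of $\tilde Z$ lying over a component $\Delta_1$ of $\Delta$. Let $C\subset\tilde Z'$ be the centre of the corresponding valuation. The element $s$ preserves this valuation and acts trivially on its residue field, so it fixes $C$ pointwise. The image of $C$ in $S'$ is the centre of $\Delta_1$. By Proposition 1.4 a), $S'-\Delta'$ is an open subset of $S-\Delta$, where $\Delta_1$ has no centre. Hence $C\subseteq M$.

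*Every connected component of $M$ has an irreducible component which dominates $T$.* Let $M_1$ be an irreducible component of $M$ which does not dominate $T$. By Proposition 1.4 c), its image in $S'$ is the full preimage of a divisor of $T$. As $\Delta'$ is $h$-ample, some component $\Delta_2'$ of $\Delta'$ dominates $T$, and it meets this image. So $M_1$ meets the preimage of $\Delta_2'$. Since $\Delta_2'$ is $\mathbf Q$-Cartier, that preimage is a union of components of $M$, each mapping onto $\Delta'_2$.

Now let $\tilde Z'\to\tilde T\to T$ be the Stein factorization, and let $\Phi$ be a general fibre of $\tilde Z'\to\tilde T$. It is a normal irreducible projective variety. A component of $M$ which dominates $T$ maps onto $\tilde T$, so it meets $\Phi$. By the two claims, every reflection equals $s_x$ for some $x\in M\cap\Phi$.

Suppose $\dim\Phi\ge2$. The set $M\cap\Phi$ is the support of an ample divisor on $\Phi$, so it is connected. Hence there is only one reflection.

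Suppose $\dim\Phi=1$. The general fibre of $h$ is $\mathbf P^1$, and it meets $\Delta'$ in four points. So $Z'\to T$ is an elliptic fibration, and $r(T)=r(S)-1\ge1$. By Proposition 3.1, the cover $\tilde Z'\to Z'$ is trivial over a general fibre. This means that no non-trivial element of $G$ preserves $\Phi$.

Every reflection preserves $\Phi$, as it fixes a point of $\Phi$. If $s$ and $s'$ are reflections, then $ss'$ lies in $G$ and preserves $\Phi$. Thus $s=s'$. $\bullet$

**Corollary 4.2.** *Under the hypotheses of Theorem 4.1,*
$$\mathbf C(\tilde Z)=L\otimes_{\mathbf C(S)}\mathbf C(Z)$$
*for a finite Galois extension $L$ of $\mathbf C(S)$ which is unramified along every prime divisor of $S$.*

Proof: The unique reflection $s$ is central, so $\Gamma=G\times\langle s\rangle$. The inertia group of every prime divisor of $\tilde Z$ is contained in $\langle s\rangle$. Take for $L$ the fixed field of $s$. $\bullet$

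## §5. The Fundamental Group of the Divisor.

The covers of the base found in §3 and §4 may still be branched in codimension two or more. The smoothness of $X'-D'$ prevents this branching from appearing on $X'$.

**Lemma 5.1.** *Let $(X',D')$, $f:X'\to S$ be a Mori model with $D'$ irreducible. Let $L$ be a finite Galois extension of $\mathbf C(S)$, unramified along every prime divisor of $S$. Let $\tilde D$ and $\tilde X$ be the normalizations of $D'$ and $X'$ in*
$$L\otimes_{\mathbf C(S)}\mathbf C(D')\qquad\text{and}\qquad L\otimes_{\mathbf C(S)}\mathbf C(X')$$
*respectively. If $\tilde D\to D'$ is étale, then $\pi:\tilde X\to X'$ is étale, and its restriction over $D'$ is $\tilde D$.*

Proof: Since $f$ has connected fibres, $\tilde X$ is irreducible and Galois over $X'$, with group $H=\mathrm{Gal}(L/\mathbf C(S))$. By Proposition 1.4 c), the preimage under $f$ of a closed subset of codimension at least two has codimension at least two. So $\pi$ is étale in codimension one. By purity of the branch locus, it is étale over the smooth variety $X'-D'$.

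The pair $(\tilde X,\pi^*D')$ is plt by [11, 5.20], so the reduced divisor $\pi^{-1}(D')$ is normal by [11, 5.51]. It is finite over $D'$. As $D'$ dominates $S$, its total ring of fractions is $L\otimes_{\mathbf C(S)}\mathbf C(D')$. Hence $\pi^{-1}(D')=\tilde D$.

Thus every fibre of $\pi$ has $|H|$ points. So $H$ acts freely, and $\pi$ is étale. $\bullet$

**Theorem 5.2.** *Let $(X,D)$ be an anticanonical pair with $r(X)\ge3$. Then $D$ is irreducible, and*
$$\pi_1(D)\longrightarrow\pi_1(X)$$
*is surjective, with kernel contained in every subgroup of finite index of $\pi_1(D)$. It is therefore an isomorphism if $\pi_1(D)$ is residually finite, and in particular if $D$ is smooth.*

Proof: Take a Mori model $(X',D')$, $f:X'\to S$, of relative dimension $d$. By Corollary 1.5 and (1), it is enough to treat $(X',D')$. For the assertion about the kernel, we must show that every connected finite étale cover of $D'$ is dominated by the restriction of a finite étale cover of $X'$.

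*Case $d\ge3$.* This is Corollary 2.2.

*Case $d=2$.* Irreducibility and surjectivity are given by Corollary 2.2. A general fibre of $D'\to S$ is a smooth curve with trivial canonical bundle. It is connected, being an ample divisor on a fibre of $f$. Also $r(S)=r(X)-2\ge1$. So $D'\to S$ is an elliptic fibration over a uniruled base. By Proposition 3.2 and Lemma 5.1, every connected finite étale Galois cover of $D'$ extends to $X'$.

*Case $d=1$.* Here $r(S)\ge2$. The components of $D'$ are not uniruled, so none of them is birational to $S$. By Corollary 2.2 c), $D'$ is irreducible and has degree two over $S$.

Let $D'\to Z\to S$ be the Stein factorization. By Lemma 1.3, $Z$ is $K$-trivial. By Theorem 1.1, we have $\pi_1(D')\cong\pi_1(Z)$ and $\pi_1(X')\cong\pi_1(S)$.

We claim that the branch divisor $\Delta$ of $Z\to S$ is non-zero. If $\Delta=0$, then Lemma 5.1 applies to $L=\mathbf C(Z)$, with $\tilde D$ the disjoint union of two copies of $D'$. So $\tilde X\to X'$ is étale. It is then the pull-back of an étale double cover of $S$. The function field of that cover is the algebraic closure of $\mathbf C(S)$ in $\mathbf C(\tilde X)$, which is $L$. Thus $Z\to S$ is étale. This is impossible, because $S$ is uniruled and $Z$ is not.

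For any connected covering space $S_1\to S$, the normal space $Z\times_SS_1$ is a ramified double cover of $S_1$, hence connected. So $\pi_1(Z)\to\pi_1(S)$ is surjective, and therefore so is $\pi_1(D')\to\pi_1(X')$.

Finally, take a connected finite étale cover of $Z$. Its Galois closure $\tilde Z$ over $S$ is a compositum of étale covers of $Z$, so it is étale over $Z$. By Corollary 4.2 and Lemma 5.1, the pull-back of $\tilde Z$ to $D'$ extends to an étale cover of $X'$. This completes the third case.

If $D$ is smooth, then $\pi_1(D)$ is finitely generated and virtually abelian by the Beauville–Bogomolov decomposition theorem [2]. Hence it is residually finite. $\bullet$

**Corollary 5.3.** *Let $X$ be a rationally connected projective manifold of dimension $n\ge3$, and let $D\in|-K_X|$ be smooth. Then $D$ is connected and simply connected, and every Ricci-flat Kähler metric on $D$ has holonomy $SU(n-1)$.*

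Proof: Rationally connected manifolds are simply connected, so the first assertion follows from Theorem 5.2.

We have $H^i(X,\mathcal O_X)=0$ for $i>0$. By Serre duality and the sequence
$$0\to\omega_X\to\mathcal O_X\to\mathcal O_D\to0,$$
we get $H^p(D,\mathcal O_D)=0$ for $0<p<n-1$. So the decomposition of $D$ in [2] has a single factor, and this factor has holonomy $SU(n-1)$. $\bullet$

*Example 5.4.* The bound $r(X)\ge3$ is sharp in every dimension. Let $Y$ be a projective manifold with trivial canonical bundle, and let $E\subset\mathbf P^2$ be a smooth cubic. For $X=\mathbf P^2\times Y$ and $D=E\times Y$, we have $r(X)=2$, and the kernel of $\pi_1(D)\to\pi_1(X)$ is $\mathbf Z^2$.

*Example 5.5.* The smoothness of $X-D$ cannot be dropped. Let $\mu_5$ act on $\mathbf P^4$ with weights $0,1,2,3,4$. Let $X$ be the quotient, and let $D$ be the image of the Fermat quintic. Then $X$ is a simply connected toric variety with five terminal singular points, and $D$ is a smooth ample anticanonical divisor which misses them. However, $\pi_1(D)=\mathbf Z/5\mathbf Z$.

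Resolving the five points exhibits $D$ as a nef and big divisor in a smooth rational fourfold. So in Corollary 5.3 it is also not enough to assume that $K_D$ is trivial.

## §6. Applications.

Let $M$ be a simply connected irreducible Calabi–Yau manifold of complex dimension $n>2$ which is asymptotically cylindrical in the sense of [8]. By [8, Theorem B], its cross-section has the form
$$(\mathbf S^1\times Y)/\langle\iota\rangle.$$
Here $Y$ is a compact Ricci-flat Kähler manifold with trivial canonical bundle, and $\iota$ is a holomorphic isometry of $Y$ of finite order $m$, acting on $\mathbf S^1$ by rotation through $2\pi/m$. The cross-section is called *split* if $m=1$.

By [8, Theorem C], we have $M=X-D$, where $X$ is a projective orbifold with $h^{p,0}(X)=0$ for $p>0$, and $D=Y/\langle\iota\rangle$ is an anticanonical orbifold divisor with orbifold normal bundle $(\mathbf C\times Y)/\langle\iota\rangle$. If $m=1$, then $X$ is smooth.

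**Theorem 6.1.** *The space $Y/\langle\iota\rangle$ is simply connected. If the cross-section is split, then $Y$ is simply connected and has holonomy $SU(n-1)$.*

Proof: The orbifold charts of $X$ are unramified in codimension one, and the preimage of $D$ in each chart is smooth. So $X$ is $\mathbf Q$-factorial and $(X,D)$ is plt. Thus $(X,D)$ is an anticanonical pair. The normal bundle of $D$ is torsion, so $-K_X$ is nef.

We check that $X$ is rationally connected. We use the structure theorem for projective klt varieties with nef anticanonical class [13, Theorem 1.1], proved in the smooth case in [4]. It says that some finite cover of $X$, étale in codimension one, is a locally constant fibration with rationally connected fibre $F$ over a projective klt variety $R$ with $K_R\equiv0$.

The smooth locus of $X$ contains $M$, so it is simply connected. Hence the cover is trivial and $R$ is simply connected. It follows that $X\cong R\times F$, and that the smooth locus of $R$ is simply connected. Since $R$ is simply connected, $K_R$ is torsion. Since its smooth locus is simply connected, $K_R\sim0$. Then $h^{\dim R,0}(X)\ne0$, so $R$ is a point.

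The group $\pi_1(D)$ is a quotient of an extension of $\mathbf Z/m\mathbf Z$ by $\pi_1(Y)$. By [2] it is finitely generated and virtually abelian, hence residually finite. Theorem 5.2 now gives $\pi_1(D)\cong\pi_1(X)=1$. The statement about holonomy follows from Corollary 5.3. $\bullet$

In particular, the case $Y=(K3\times K3)/(\mathbf Z/2\mathbf Z)$ of [8, Remark 1.3] does not occur.

**Theorem 6.2.** *Let $S$ be a rationally connected projective manifold of dimension at least two, and let $Z\to S$ be the double cover branched along a smooth divisor $\Delta\in|-2K_S|$. Then $Z$ is simply connected.*

Proof: The manifold $Z$ is $K$-trivial, $\Delta\ne0$, and $r(S)\ge2$. Apply Corollary 4.2 to the Galois closure over $S$ of a connected finite étale cover of $Z$. By purity, the extension $L$ defines an étale cover of $S$, so $L=\mathbf C(S)$. Thus $\pi_1(Z)$ has no proper subgroup of finite index. It is residually finite by [2], so it is trivial. $\bullet$

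*Remark 6.3.* Let $Z$ be a smooth projective threefold with $K_Z\sim0$ and $\pi_1(Z)\ne1$. Then every involution of $Z$ with rationally connected quotient has an isolated fixed point. Indeed, such an involution acts by $-1$ on the canonical form, so its fixed locus consists of surfaces and isolated points. If there were no isolated points, the quotient would be smooth and Theorem 6.2 would apply.

**Theorem 6.4.** *Let $X$ and $D$ be as in Corollary 5.3, and let $k$ be the largest integer dividing $c_1(X)$ in $H^2(X,\mathbf Z)$. Then the algebraic fundamental group of $X-D$ is $\mathbf Z/k\mathbf Z$.*

Proof: Take a connected finite étale Galois cover of $X-D$ with group $H$, and let $\pi:\tilde X\to X$ be the normalization of $X$ in it. By Abhyankar's lemma, $\tilde X$ and the reduced preimage $\tilde D$ of $D$ are smooth, and $\tilde D\to D$ is étale. Moreover,
$$K_{\tilde X}+\tilde D=\pi^*(K_X+D)\sim0.$$

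Since $D$ is simply connected, each component of $\tilde D$ maps isomorphically onto $D$. The stabilizer $I$ of a component is therefore its inertia group, which is cyclic.

By Corollary 2.2, $\tilde D$ has at most two components. So $I$ has index at most two in $H$, and is normal. The cover $\tilde X/I\to X$ is then unramified along $D$, hence étale, hence trivial. Thus $H=I$.

So every finite quotient of $\pi_1(X-D)$ is cyclic. By the Gysin sequence, $H_1(X-D,\mathbf Z)$ is the cokernel of the map $H_2(X,\mathbf Z)\to\mathbf Z$ given by intersection with $D$. This cokernel is $\mathbf Z/k\mathbf Z$. $\bullet$
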